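# Multi-kink bubbles in a sine-Gordon system with localised inhomogeneities: a sharp capacity law and generation by line solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Localised forces can hold closed soliton walls in two-dimensional sine-Gordon media, and simulations have shown bubbles with one or several walls. In this article we determine how many walls can be held and how they are deposited. For a dipole force of widths $1/B$ and $\sigma=s/B$, the largest number of walls in a stationary bubble is proved to be $N\sim q_*(s)B^{-2}\ln(1/B)/4\pi^2$ as $B\to0$. The constant $q_*(s)>0$ is defined by an electrostatic screening problem. Every smaller number of walls is realised by a bubble that is stable for any damping. For damping $\gamma\ge2$, and any array of inhomogeneities with a stationary background, a train of $n$ driven line solitons is transmitted and leaves exactly $\min(n,N)$ walls, where $N$ is the capacity of the array.

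## 1. Introduction

The interaction of solitons with defects governs flux transport in Josephson junctions [1], where the defect can be an inserted current dipole [2]. It is also used to model disturbed pulses in biological media (see [3] and references therein). In two dimensions, a sine-Gordon (sG) line soliton can bend around a defect and close on itself. The resulting structure is called a bubble or a drop, according to its sign.

García-Ñustes, Marín and González [4] found these structures in simulations of a line soliton lying on a dipole force. They drew a qualitative map of the parameter space and observed bubbles with two or more walls. Marín [3] reported that travelling solitons also leave bubbles in arrays of such forces. Both works interpret the simulations through the one-dimensional theory of internal modes [5]. Later studies have used ring-shaped forces designed to make a single-walled bubble an exact solution [6, 7], and have derived effective equations for fronts [8]. Fronts passing obstacles have been analysed for bistable parabolic equations [9, 10]. None of these works determines how many walls an inhomogeneity can hold, or how many are left by the solitons that cross it.

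In this article we address both questions for the force of [3]. Theorem 1 gives the maximal number of walls with its exact leading constant, and gives stable bubbles with every smaller number. Theorem 2 identifies the final state after the passage of any number of solitons in the overdamped regime. The picture is analogous to the accumulation of Orowan loops around a precipitate [11].

Several tools come from other fields. The limit problem of section 3 is an equation with patches of zero gradient, known from the mean-field theory of superconductivity [12, 13], and the passage to the limit resembles that of [14]. The patches are relatives of the local droplets of a Coulomb gas, and we shrink them as in a backward Hele-Shaw flow [15]. Section 4 combines the positivity of the telegraph kernel [16] with sliding arguments like those of [9].

The article is organised as follows. Section 2 defines the number of walls and gives a stability criterion. Section 3 treats a single inhomogeneity, section 4 treats solitons crossing an array, and section 5 concludes.

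## 2. Preliminaries

### 2.1. Localised states and their walls

Consider on the whole plane the equation

$$\partial_{tt}\phi+\gamma\partial_t\phi-\nabla^2\phi+\sin\phi=F(\mathbf r),\qquad \mathbf r=(x,y),\tag{1}$$

with a drive $0\le F_o<1$ and finitely many inhomogeneities,

$$F=F_o+2\sum_i(B_i^2-1)\operatorname{sech}[B_i(x-x_i)]\tanh[B_i(x-x_i)]\,e^{-(y-y_i)^2/\sigma^2}.\tag{2}$$

Put $\theta=\arcsin F_o$. A *localised state* is a solution of

$$-\nabla^2\phi+\sin\phi=F\tag{3}$$

that tends to $\theta$ at infinity. A *supersolution* is a continuous function satisfying (3) with $\ge$ in the sense of distributions, and a *subsolution* satisfies the reverse inequality. An *upper barrier* is a bounded supersolution on the plane whose lower limit at infinity is at least $\theta$.

We use standard elliptic theory [17], including three facts.

**(A)** The minimum of two supersolutions is a supersolution. The maximum of two subsolutions is a subsolution.

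**(B)** If a supersolution lies above a subsolution on a connected open set and touches it, the two coincide on that set.

**(C)** A solution of (3) with $|\phi|\le\pi/2$ outside a disc is a localised state. Indeed, any limit $u$ of its translates to infinity satisfies $\sin(\sup u)\le F_o\le\sin(\inf u)$, so $u\equiv\theta$.

We assume that a localised state exists and fix one, the *background* $\phi_b$. If $\sup|F|<1$, the constants $-\pi/2$ and $\pi/2$ are a strict subsolution and a strict supersolution. By (B) and (C) there is then a localised state with $|\phi_b|<\pi/2$, and in this case we always take it as the background.

The *number of walls* $\mathcal N(\psi)$ of an upper barrier $\psi$ is the least integer $k\ge0$ such that $\psi\ge\phi_b-2\pi k$. The *capacity* $N$ of the force is the supremum of $\mathcal N$ over all localised states.

**Lemma 1.** *If $\sup|F|<1$, then $\mathcal N(\psi)$ is the least $k\ge0$ such that $\psi>-2\pi k-\pi/2$ everywhere.*

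*Proof.* If $\psi\ge\phi_b-2\pi k$, the stated inequality holds. Conversely, assume it and put $d=\phi_b-\psi-2\pi k$. Where $d>0$, both $\phi_b$ and $\psi+2\pi k$ lie in $(-\pi/2,\pi/2)$, so $\nabla^2d>0$. The upper limit of $d$ at infinity is at most zero. Hence $d\le0$. ∎

### 2.2. Stable bubbles from barriers

A state is called *stable* if it is Lyapunov stable for equation (1) in $H^1\times L^2$, for every $\gamma\ge0$.

**Lemma 2.** *Let $\sup|F|<1$. Let $\psi\le\pi/2$ be an upper barrier that equals $\pi/2$ outside a bounded set. Then there is a stable localised state with $\mathcal N(\psi)$ walls.*

*Proof.* Put $k=\mathcal N(\psi)$ and $W(\phi)=\cos\theta-\cos\phi-F_o(\phi-\theta)$, which is non-negative for $\phi\le\pi/2$. We minimise

$$E(\phi)=\int\Big[\tfrac12|\nabla\phi|^2+W(\phi)-(F-F_o)(\phi-\theta)\Big]$$

over the set $\mathcal M$ of functions $\phi\in\theta+H^1$ with $-2\pi k-\pi/2\le\phi\le\psi$. This set contains $\min(\psi,\theta)$.

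The last term of $E$ is bounded on $\mathcal M$. Let $\Phi(\phi)=\int_\theta^\phi\sqrt{2W}$. The Sobolev inequality gives

$$\|\Phi(\phi)\|_2\le C\|\nabla\Phi(\phi)\|_1\le C\int\big[\tfrac12|\nabla\phi|^2+W(\phi)\big].$$

Also $(\phi-\theta)^2\le C(W+\Phi^2)$ on the admissible range of values. Thus $E$ is coercive on $\mathcal M$, and its minimisers form a non-empty weakly compact set. Choose a minimiser $\phi_*$ that maximises $\int e^{-|\mathbf r|}\phi$.

A minimiser between a subsolution and a supersolution solves the equation [18, theorem I.2.4]. So $\phi_*\in\theta+H^2$ is a localised state, and by Lemma 1 it has $k$ walls. By (B) and its limit at infinity, it keeps a positive distance from both constraints.

It follows that $\mathcal L=-\nabla^2+\cos\phi_*\ge0$. The essential spectrum of $\mathcal L$ starts at $\cos\theta>0$. If the kernel is trivial, then

$$E(\phi)-E(\phi_*)\ge c\,\|\phi-\phi_*\|_{H^1}^{2j}\quad\text{near }\phi_*,\tag{4}$$

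with $j=1$.

Otherwise the kernel is spanned by a function $\zeta>0$. The Lyapunov–Schmidt reduction gives an analytic curve $\phi_\tau=\phi_*+\tau\zeta+O(\tau^2)$ in $\theta+H^2$ such that

$$E(\phi_\tau+w)\ge E(\phi_\tau)+c\|w\|_{H^1}^2$$

for small $\tau$ and small $w\perp\zeta$. The curve lies in $\mathcal M$, so the analytic function $E(\phi_\tau)$ has a minimum at $\tau=0$. If this function were constant, the $\phi_\tau$ with $\tau>0$ would be minimisers contradicting the choice of $\phi_*$. Hence (4) holds for some integer $j$.

Finally, $E+\frac12\|\partial_t\phi\|_2^2$ does not increase along solutions of (1), so (4) implies stability. ∎

## 3. Stationary bubbles at a single localised inhomogeneity

### 3.1. The capacity law

Take one inhomogeneity at the origin, with $\sigma=s/B$ for fixed $s>0$. Assume $0\le F_o<B^2<1$, which ensures $\sup|F|<1$. In the variables $\mathbf X=(X,Y)=B\mathbf r$ and $u=B^2\phi$, equation (3) becomes

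$$-\nabla^2u+\sin(u/B^2)=F_o+(1-B^2)f,\qquad f=-2\operatorname{sech}X\tanh X\,e^{-Y^2/s^2}.\tag{5}$$

Here $|f|\le1$ and $\int f=0$. The function $f$ is positive for $X<0$ and negative for $X>0$.

Let $\Gamma=-(2\pi)^{-1}\ln|\mathbf X|$. For a measurable set $Z$, define

$$U_Z=\Gamma*(f\,1_{\mathbb R^2\setminus Z}),\qquad q(Z)=\int_Zf.$$

Thus $U_Z$ is the electrostatic potential of the charge density $f$ with its part in $Z$ removed. At infinity,

$$U_Z=\frac{q(Z)}{2\pi}\ln|\mathbf X|+o(1),\qquad \nabla U_Z=\frac{q(Z)}{2\pi}\frac{\mathbf X}{|\mathbf X|^2}+O(|\mathbf X|^{-2}).\tag{6}$$

Call $Z$ *screened* if $\nabla U_Z=0$ on $Z$, and set

$$q_*(s)=\sup\{q(Z):Z\text{ is screened}\}.$$

**Theorem 1.**

*(a) One has $0<q_*(s)\le2\sqrt\pi\,s$. As $B\to0$, uniformly in $0\le F_o<B^2$,*

$$N=\Big(\frac{q_*(s)}{4\pi^2}+o(1)\Big)\frac{\ln(1/B)}{B^2}.\tag{7}$$

*(b) For every integer $0\le k<N$ there is a stable localised state with exactly $k$ walls. This holds for any force (2) with $\sup|F|<1$.*

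For $F_o=0$, the symmetry $\phi(x,y)\mapsto-\phi(-x,y)$ gives the same statements for drops.

The following picture motivates the proof. A deep bubble is so steep that the sine term averages to zero, except on plateaus, where it cancels the force. A plateau in the positive lobe leaves the dipole with a net charge. The field $\phi$ then rises logarithmically from $|\mathbf r|\sim B^{-1}$ to $|\mathbf r|\sim B^{-2}$, where its slope has fallen to order one.

*Proof of (b).* Take a localised state $\phi$ with $j>k$ walls. By (A) and Lemma 1, the function $\min\{\pi/2,\ \phi+2\pi(j-k)\}$ is an upper barrier with $k$ walls. It equals $\pi/2$ outside a bounded set, so Lemma 2 applies. ∎

The rest of this section proves (a). We use repeatedly that the Laplacian of a $W^{2,p}_{\rm loc}$ function vanishes almost everywhere on its critical set.

### 3.2. Screened sets

We need a constrained equilibrium problem, as in [19]. Let $\mu\ge0$ be bounded with compact support, let $Q$ be continuous, and let $0<\delta<\int\mu$. By weak compactness, the functional $\frac12\int\nu\,(\Gamma*\nu)-\int Q\nu$ has a minimiser among the functions $0\le\nu\le\mu$ with $\int\nu=\delta$. Moving mass between two places shows that, for some constant $c$ and almost everywhere,

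$$\nu=\mu\ \text{ where }Q-\Gamma*\nu>c,\qquad \nu=0\ \text{ where }Q-\Gamma*\nu<c.\tag{8}$$

**Lemma 3.** $0<q_*(s)\le2\sqrt\pi\,s$.

*Proof.* The upper bound is $\int f_+$, where $f_+=\max(f,0)$.

For the lower bound, let $Q=\Gamma*f$. It is odd in $X$, tends to zero at infinity, and is positive for $X<0$ by the maximum principle. Let $M=\max Q$ and $D=\{Q>M/2\}$. Apply (8) with $\mu=f1_D$, and put $U=Q-\Gamma*\nu$.

As $\delta\to0$, $U\to Q$ uniformly on $\overline D$. Since $\int_{D\cap\{U>c\}}f\le\delta$, we have $c>3M/4$ for small $\delta$, while $U<3M/4$ near $\partial D$. By (8), $U$ is harmonic on $D\cap\{U>c\}$, so this set is empty.

Hence $\nabla U=0$ on $Z=D\cap\{U=c\}$. Almost everywhere, $\nu=0$ off $Z$ and $\nu-f=\nabla^2U=0$ on $Z$. Thus $U=U_Z$, and $Z$ is screened with $q(Z)=\delta$. ∎

Now let $Z$ be screened, with $q=q(Z)>0$, and write $U=U_Z$. Since $f\ne0$ almost everywhere, $Z$ differs from $\{\nabla U=0\}$ by a null set. We may therefore take $Z=\{\nabla U=0\}$, which is compact by (6).

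Fix $0<\delta<q$ and apply (8) with $Q=0$ and $\mu=f_+1_Z$. The function $h=-\Gamma*\nu-c$ is $C^1$ and tends to $+\infty$. It is harmonic on $\{h<0\}$, so that set is empty. Thus

$$h\ge0,\qquad\nabla^2h=\nu,\qquad\nu=\mu\ \text{ a.e. on }\{h>0\}.\tag{9}$$

Subtracting $h$ from $U$ lowers the charge by $\delta$ and shrinks the plateau. The next lemma says that the plateau retreats from every boundary point of $Z$, however irregular $Z$ may be. This is what makes the constant in (7) sharp.

**Lemma 4.** *The set $\{h=0\}$ is a non-empty compact subset of the interior of $Z$.*

*Proof.* The set is compact because $h\to\infty$, and non-empty because $\delta<\int\mu$. Let $K\subset Z\cap\{X\le0\}$ be the support of $\mu$.

*Step 1: $h>0$ off $K$.* Suppose that the complement of $K$ has a bounded component $O$. Then $O\subset\{X<0\}$ and $Z\cap O$ is null, so $-\nabla^2U=f>0$ in $O$. But $\nabla U$ is continuous and vanishes on $\partial O$. It therefore belongs to $W^{1,2}_0(O)$, and $\int_O\nabla^2U=0$, a contradiction. So the complement of $K$ is connected. There $h$ is harmonic, non-negative and unbounded, hence positive.

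*Step 2: $h>0$ on the line $X=0$.* At a zero of $h$ we have $\nabla h=0$. On this line that contradicts Hopf's lemma for the half-plane $X>0$.

*Step 3.* It remains to exclude a point $\mathbf z\in\partial Z$ with $h(\mathbf z)=0$ and $f(\mathbf z)>0$. We adapt a comparison argument from the obstacle problem [20]. Put $v=|\nabla U|$ and $\Omega=\{v>0\}$. In $\Omega$ we have $-\nabla^2U=f$, and differentiation gives

$$\nabla^2v\ge-|\nabla f|,\qquad\nabla^2(v^2)\ge f^2-2v|\nabla f|.$$

Write $D(\mathbf z,r)$ for a disc. Since $v(\mathbf z)=0$, there are $r,b>0$ such that $\nabla^2(v^2)\ge4b$ in $\Omega\cap D(\mathbf z,2r)$. For large $M$, the function $w=v+Mv^2$ satisfies $\nabla^2w\ge4$ there.

By step 1, $h$ is positive on the compact set $\{w\ge r^2\}\cap\overline{D(\mathbf z,2r)}$. So $w\le Ch+r^2$ on the closed disc, for some $C$.

Take $\mathbf X_0\in\Omega\cap D(\mathbf z,r)$. The function $w-Ch-|\mathbf X-\mathbf X_0|^2$ is subharmonic in $\Omega\cap D(\mathbf X_0,r)$ and non-positive on the boundary of that set. Evaluating it at $\mathbf X_0$ shows that $v\le Ch$ in $D(\mathbf z,r)$. Since $h$ and $\nabla h$ vanish at $\mathbf z$, we obtain

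$$v=o(|\mathbf X-\mathbf z|).\tag{10}$$

On the other hand, let $\rho<r$. The function $v^2-b|\mathbf X-\mathbf X_0|^2$ is subharmonic in $\Omega\cap D(\mathbf X_0,\rho)$, positive at $\mathbf X_0$, and non-positive on $\partial\Omega$. So $v^2\ge b\rho^2$ somewhere on the circle $|\mathbf X-\mathbf X_0|=\rho$. Letting $\mathbf X_0\to\mathbf z$ contradicts (10). ∎

### 3.3. Construction of deep bubbles

Keep $Z$, $U$, $h$ and $\delta$ as above. Put $V=U-h$, $\tilde f=f1_{\mathbb R^2\setminus Z}+\mu$ and $\beta=(q-\delta)/2\pi$. Then $f\le\tilde f$, $|\tilde f|\le1$, and

$$-\nabla^2V=\tilde f-(\mu-\nu),\qquad V=\beta\ln|\mathbf X|+\text{const}+o(1).\tag{11}$$

By Lemma 4, there is an open set $D\supset\{h=0\}$ whose closure lies in the interior of $Z$. Near $\overline D$ the function $U$ is locally constant, and $h>0$ on $\partial D$.

Let $L=\ln(1/B)$, $\ell=\beta(L-\ln L)$ and $\mathcal D=\{V<\ell\}$. For small $B$, the domain $\mathcal D$ is smooth, contains any given disc, and lies in a disc of radius $C/(BL)$. Obtain $U_B$ and $V_B$ by adding the constant $B^2\pi/2-\ell$ to $U$ and $V$.

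Define an obstacle $\Theta$ as follows. On $D$, it is $U_B$ rounded up to the nearest point of $B^2(2\pi\mathbb Z+\pi/2)$. Elsewhere it is $B^2\pi/2$. For small $B$ we have $\Theta\le B^2\pi/2$ everywhere.

With $\tilde F=F_o+(1-B^2)\tilde f$, let $u$ minimise

$$J(u)=\int_{\mathcal D}\Big[\tfrac12|\nabla u|^2+B^2\big(1-\cos(u/B^2)\big)-\tilde Fu\Big]$$

among the functions $u\in V_B+H^1_0(\mathcal D)$ with $u\le\Theta$. We show that the constraint exerts no force.

The function $V_B$ is admissible. For $w=u-V_B$, the inequality $J(u)\le J(V_B)$ and (11) give

$$\tfrac12\|\nabla w\|_2^2\le2B^2|\mathcal D|+\int(\mu-\nu)w+\int_{\mathcal D}(F_o-B^2\tilde f)w.$$

The first term on the right is $O(L^{-2})$. The second is at most $CB^2$, because $\mu-\nu\ge0$ is supported in $\{h=0\}$, where $w\le2\pi B^2$. The third is at most $CL^{-2}\|\nabla w\|_2$, by Poincaré's inequality. Hence $\|\nabla w\|_2\le C/L$.

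Integrating radially from $\partial\mathcal D$, the mean of $w$ on the unit circle is at most $CL^{1/2}\|\nabla w\|_2$ in absolute value. This tends to zero, so $w\to0$ in $H^1$ on every fixed disc.

Downward variations of $u$ are admissible, so

$$-\nabla^2u+\sin(u/B^2)\le\tilde F.\tag{12}$$

In particular $-\nabla^2w\le3$. The mean value inequality then gives $w\le o(1)$ uniformly on every fixed disc. Near $\partial D$ the function $u=U_B-h+w$ therefore stays a fixed distance below $\Theta$.

Elsewhere the obstacle is locally constant, so $u\in W^{2,p}_{\rm loc}$ by the regularity theory of obstacle problems [21]. Almost everywhere on the contact set, the left side of (12) equals $1$, whereas $\tilde F<1$. The contact set is thus null, and (12) is an equality in $\mathcal D$.

Now $\tilde F$ is at least the right side of (5), and $u\le B^2\pi/2$ with equality on $\partial\mathcal D$. Extending $u/B^2$ by the constant $\pi/2$ gives an upper barrier as required in Lemma 2. On $D$ we have $u\le-\ell+C$, so this barrier has at least $(\ell-C)/2\pi B^2$ walls. Lemma 2 yields

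$$\liminf_{B\to0}\frac{B^2N}{L}\ge\frac{q-\delta}{4\pi^2}.$$

Letting $\delta\to0$ and $q\to q_*$ proves the lower bound in (7).

### 3.4. Exclusion of deeper bubbles

Choose $a(\rho)=C_0e^{-\rho}$ with $|f(\mathbf X)|\le a(|\mathbf X|)$. Let $\lambda>0$ and $R\ge1$ satisfy $A:=\int_R^\infty\rho\,a\,d\rho<\lambda$. For $\tau\in\mathbb R$, let $\omega_\tau$ solve

$$\omega''+\frac{\omega'}{\rho}=\sin(\omega/B^2)+a(\rho),\qquad\omega(R)=\tau,\quad R\,\omega'(R)=\lambda.$$

Then $\omega_\tau(|\mathbf X|)$ is a subsolution of (5) for $|\mathbf X|>R$.

**Lemma 5.** *Put $\rho_0=(\lambda-A)/2B$. For small $B$, and with $C$ independent of $\tau$ and $B$,*

$$|\rho\,\omega_\tau'-\lambda|\le A+2B\rho\quad(R\le\rho\le\rho_0),\qquad|\omega_\tau(\rho)-\omega_\tau(\rho_0)|\le C\quad(\rho\ge\rho_0).$$

*Proof.* The quantity $H=\rho^2\omega'^2-2B^2\rho^2[1-\cos(\omega/B^2)]$ satisfies

$$H'=2\rho^2a\,\omega'-4B^2\rho\,[1-\cos(\omega/B^2)].\tag{13}$$

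Put $P=(H+4B^2\rho^2)^{1/2}$. Then

$$P^2-4B^2\rho^2\le\rho^2\omega'^2\le P^2,\qquad-2\rho aP\le(P^2)'\le2\rho aP+8B^2\rho.$$

Integration gives $\lambda-A\le P\le(\lambda^2+4B^2\rho^2)^{1/2}+A$. So $\omega'$ cannot vanish before $\rho_0$, and the first estimate follows.

For $\rho\ge\rho_0$, the same bounds give $|\omega'|\le CB\le C'B^2\rho$. Moreover, $H(\rho_0)$ and $\int_{\rho_0}^\infty\rho^2a|\omega'|$ are bounded. At any $\rho_1\ge\rho_0$ with $\omega(\rho_1)\in2\pi B^2\mathbb Z$ we have $H(\rho_1)\ge0$. Integrating (13) then gives

$$C\ge\int_{\rho_0}^{\rho_1}[1-\cos(\omega/B^2)]\,|\omega'|\,d\rho\ge|\omega(\rho_1)-\omega(\rho_0)|-2B^2.$$

These levels are $2\pi B^2$ apart, which proves the second estimate. ∎

In particular, for all $\rho\ge R$,

$$\tau-C\le\omega_\tau\le\tau+(\lambda+A)L+C.\tag{14}$$

Suppose that the upper bound in (7) fails. By Lemma 1, there are then $\lambda_1>q_*/2\pi$ and a sequence $B\to0$ with localised states satisfying $\inf u\le-\lambda_1L$. Fix $\lambda$ and $R$ so that

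$$q_*/2\pi<\lambda-A<\lambda+A<\lambda_1.$$

Let $m$ be the minimum of $u$ on $|\mathbf X|\le R$, and let $T=-(\lambda+A)L-C-1$, with $C$ as in (14).

For very negative $\tau$ we have $\omega_\tau<u$ on $|\mathbf X|\ge R$. Increase $\tau$, keeping it below $\min(m,T)$. No contact can occur on $|\mathbf X|=R$. None can occur near infinity, where $\omega_\tau\le-1$ and $u\to B^2\theta\ge0$. By (B), none can occur in between. Hence $u\ge\omega_\tau$ for $\tau=\min(m,T)$.

If $m>T$, then (14) gives $\inf u\ge T-C$, which is false for small $B$. So $\tau=m$. Consequently $u-m\ge-C$ everywhere, and

$$u-m\ge(\lambda-A)\ln(|\mathbf X|/R)-2B|\mathbf X|\qquad(R\le|\mathbf X|\le\rho_0).\tag{15}$$

The function $u-m$ vanishes somewhere in $|\mathbf X|\le R$, and $|\nabla^2u|\le2$. By Harnack's inequality and interior estimates, a subsequence of $u-m$ converges in $C^1_{\rm loc}$ to some $U\in W^{2,p}_{\rm loc}$. We may also assume that $\sin(u/B^2)$ converges weakly-$*$ to a bounded function $\chi$. The identity

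$$\sin(u/B^2)\,\nabla u=-B^2\,\nabla\cos(u/B^2)$$

gives $\chi\nabla U=0$. With $Z=\{\nabla U=0\}$, it follows that $-\nabla^2U=f\,1_{\mathbb R^2\setminus Z}$.

The function $U-U_Z$ is harmonic and bounded below by $-C\ln(2+|\mathbf X|)$, so it is constant. Thus $Z$ is screened. By (6), $U\le(q_*/2\pi)\ln|\mathbf X|+C$ at infinity. This contradicts the limit of (15) and completes the proof of Theorem 1. ∎

## 4. Trains of solitons in an array of localised inhomogeneities

We return to the general force (2), now with $0<F_o<1$. The condition $\sup|F|<1$ is not required, only the existence of a background. Choose $R$ so that $F>F_o/2$ and $\theta/2<\phi_b<\pi/2$ for $|\mathbf r|\ge R$.

A train of $n\ge1$ line solitons is given by

$$S(x)=\sum_{j=1}^n4\arctan\exp(x-\xi_j).$$

We require $-S''+\sin S\le F_o/4$ and $S(R)<\theta/2$. These conditions hold whenever the centres $\xi_j$ are well separated and far enough to the right. The train is joined to the background and released from rest:

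$$\phi(\cdot,0)=\phi_{\rm in}=\begin{cases}\phi_b,&x\le R,\\ \max(\phi_b,S),&x\ge R,\end{cases}\qquad\partial_t\phi(\cdot,0)=0.\tag{16}$$

By (A), $\phi_{\rm in}$ is a bounded Lipschitz subsolution.

**Theorem 2.** *Let $\gamma\ge2$. The solution of (1) and (16) is non-decreasing in time and converges locally uniformly to $2\pi n+\psi_n$, where $\psi_n$ is a localised state with the following properties.*

*(a) It is the least upper barrier with at most $n$ walls. In particular, it does not depend on $\gamma$ or on the $\xi_j$.*

*(b) It has exactly $\min(n,N)$ walls. All the $\psi_n$ with $n\ge N$ coincide.*

*(c) It has no growing linear mode: $-\nabla^2+\cos\psi_n\ge0$.*

*Proof. Step 1: barriers dominate the initial data.* Let $\psi$ be an upper barrier with at most $n$ walls, and put $\bar\phi=\psi+2\pi n\ge\phi_b$. On $x\ge R$ we have $\bar\phi>\theta/2$, and outside a bounded set $\bar\phi>2\pi n+\theta/2$. So $\bar\phi>S(x-\xi)$ on $x\ge R$ for large $\xi$.

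Decrease $\xi$ to zero. Contact cannot occur at infinity or on the line $x=R$. It cannot occur elsewhere by (B), since $S(x-\xi)$ is a strict subsolution for $x>R$. Hence $\bar\phi\ge\phi_{\rm in}$.

*Step 2: monotone evolution.* Put $\kappa=\gamma^2/4\ge1$ and $g(\phi)=\kappa\phi-\sin\phi+F$, which is non-decreasing in $\phi$. Equation (1) reads $[(\partial_t+\gamma/2)^2-\nabla^2]\phi=g(\phi)$. The retarded kernel of this operator is

$$G(t)=\frac{e^{-\gamma t/2}\,1_{\{|\mathbf r|<t\}}}{2\pi\sqrt{t^2-|\mathbf r|^2}}\ge0,$$

and $\int_0^\infty G\,dt$ is the kernel of $(\kappa-\nabla^2)^{-1}$. The solution is the fixed point of

$$\phi(t)=\phi_{\rm in}+\int_0^tG(t')*\big[g(\phi(t-t'))-(\kappa-\nabla^2)\phi_{\rm in}\big]\,dt'.\tag{17}$$

The Picard iterates starting from $\phi_{\rm in}$ are continuous, by Poisson's formula, and converge uniformly on bounded time intervals.

If $\phi\ge\phi_{\rm in}$, the bracket in (17) is a non-negative measure. By induction, every iterate is at least $\phi_{\rm in}$ and is non-decreasing in $t$. If one iterate is at most $\bar\phi$, then the next is at most $(\kappa-\nabla^2)^{-1}g(\bar\phi)\le\bar\phi$.

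Step 1 applies in particular to $\psi=\phi_b$. So the solution increases to a bounded limit $\phi_\infty$, which lies below every $\bar\phi$ of step 1. Monotone convergence in (17) gives $\phi_\infty=(\kappa-\nabla^2)^{-1}g(\phi_\infty)$, so $\phi_\infty$ solves (3). The convergence is locally uniform by Dini's theorem.

*Step 3: all solitons are transmitted.* Let $\eta=S\big(\rho-\sqrt{1+|\mathbf r|^2}\big)$. Then

$$|\nabla^2\eta-S''|\le\frac{|S''|+2|S'|}{\sqrt{1+|\mathbf r|^2}},$$

where $S'$ and $S''$ are evaluated at the same argument as $S$. The right side tends to zero uniformly as $\rho\to\infty$. Fix $\rho$ so large that $-\nabla^2\eta+\sin\eta<F_o/2$ and $\eta(0)>2\pi n-\pi/2$. Then fix $\rho'$ so that $\eta<\theta/2$ on $|\mathbf r|=\rho'$.

For $|\mathbf p|>R+\rho'$, the function $\eta(\cdot-\mathbf p)$ is a strict subsolution in $D(\mathbf p,\rho')$ and lies below $\phi_\infty$ on the boundary of this disc. When $\mathbf p$ is far along the positive $x$-axis, it lies below $\phi_\infty$ in the whole disc, because $\phi_\infty\ge S$ there. The set of allowed $\mathbf p$ is connected, so by (B) this inequality persists for all of them.

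Thus $\psi_n=\phi_\infty-2\pi n$ exceeds $-\pi/2$ outside a disc. Also $\psi_n\le\phi_b$, so by (C) it is a localised state. Since $\phi_\infty\ge\phi_b$, it has at most $n$ walls. Together with step 2, this proves (a).

*Step 4: counting.* Put $m=\min(n,N)$. Clearly $\mathcal N(\psi_n)\le m$. Take a localised state $u$ with $k\ge m$ walls. Then $u+2\pi(k-m)$ is an upper barrier with at most $n$ walls, so $\psi_n\le u+2\pi(k-m)$ by (a). If $\psi_n$ had fewer than $m$ walls, $u$ would have fewer than $k$. Hence $\mathcal N(\psi_n)=m$.

For $n\ge N$, part (a) shows that $\psi_n$ is the least of all localised states. This proves (b).

*Step 5: linear stability.* If (c) failed, the operator would have a negative principal Dirichlet eigenvalue on some disc, with eigenfunction $\zeta>0$. Extend $\zeta$ by zero. For small $\tau>0$, the function $\psi_n-\tau\zeta$ is a supersolution. It has at most $n$ walls, because $\psi_n>\phi_b-2\pi n$ by (B). This contradicts (a). ∎

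The case $n=1$ settles the scattering problem of [3] in the overdamped regime, for the data (16): a travelling soliton leaves a bubble if and only if a stationary bubble exists. The next result shows that all sites of a sparse array are filled together.

**Corollary.** *Let $\gamma\ge2$ and $0<F_o<F_o'<B_i^2<1$ for all $i$. Suppose that each site alone, under the drive $F_o'$, has capacity greater than $n$. If the sites are sufficiently far apart, there are disjoint discs $D_i$ around them such that*

$$-2\pi n-\frac\pi2<\inf_{D_i}\psi_n\le-2\pi(n-1)-\frac\pi2\qquad\text{for every }i.$$

*That is, every site is enclosed by exactly $n$ walls.*

*Proof.* As in the proof of Theorem 1(b), site $i$ alone under the drive $F_o'$ has an upper barrier $\bar\psi_i\le\pi/2$ with $n$ walls. It equals $\pi/2$ outside a compact subset of a disc $D_i$.

For large separations, the discs are disjoint, $\sup|F|<1$, and the other sites contribute less than $F_o'-F_o$ to the force on $D_i$. Then $\min_i\bar\psi_i$ is an upper barrier for the array, with $n$ walls. By Theorem 2(a) it lies above $\psi_n$, and Lemma 1 gives both inequalities. ∎

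By (7), the corollary applies with arbitrarily large $n$ when the inhomogeneities are wide enough.

## 5. Conclusion

The multi-kink bubbles seen in the simulations of [3, 4] have been shown to exist, and to be stable, with arbitrarily many walls. The maximal number obeys the sharp law (7). It is much larger than the number of internal modes in the one-dimensional theory [5], which is about $\sqrt2/B$. The deepest bubbles are held by the net charge that appears when part of the opposing lobe is screened. In the overdamped regime, each passing soliton adds one wall until the capacity is reached, and further solitons leave the structure unchanged.

The results have limits. Theorem 1 holds for all damping, but the law (7) is asymptotic, assumes $F_o<B^2$, and has a constant that is characterised variationally rather than in closed form. Theorem 2 requires $\gamma\ge2$ and the initial data (16). It does not cover the weakly damped collisions simulated in [3], where inertia can also create drops.

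For an overdamped Josephson junction, the results mean that a current dipole records the number of line fluxons that have crossed it. The record is a set of trapped flux loops, and the count is exact up to the capacity $N$.

## References

[1] Barone A and Paternò G 1982 *Physics and Applications of the Josephson Effect* (New York: Wiley)

[2] Malomed B A and Ustinov A V 2004 *Phys. Rev. B* **69** 064502

[3] Marín J F 2018 *J. Phys.: Conf. Ser.* **1043** 012001 (arXiv:1708.01468)

[4] García-Ñustes M A, Marín J F and González J A 2017 *Phys. Rev. E* **95** 032222

[5] González J A, Bellorín A and Guerrero L E 2002 *Phys. Rev. E* **65** 065601

[6] Castro-Montes A G *et al* 2020 *Chaos* **30** 063132

[7] *Quasi-fluxon bubble dynamics in a rapid oscillatory microwave field* 2025 arXiv:2501.13741

[8] Gatlik J, Dobrowolski T and Kevrekidis P G 2023 arXiv:2310.17926

[9] Berestycki H, Hamel F and Matano H 2009 *Commun. Pure Appl. Math.* **62** 729

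[10] Caputo J-G, Cruz-Pacheco G, Gatlik J and Sarels B 2026 arXiv:2604.15246; Sheng W-J 2026 arXiv:2611.10820

[11] Orowan E 1948 *Symposium on Internal Stresses in Metals and Alloys* (London: Institute of Metals) p 451

[12] Chapman S J, Rubinstein J and Schatzman M 1996 *Eur. J. Appl. Math.* **7** 97

[13] Caffarelli L and Salazar J 2002 *Trans. Am. Math. Soc.* **354** 3095

[14] Sandier E and Serfaty S 2003 *Duke Math. J.* **117** 403

[15] Hedenmalm H and Makarov N 2013 *Proc. London Math. Soc.* **106** 859

[16] Mawhin J, Ortega R and Robles-Pérez A M 2005 *J. Differ. Equ.* **208** 42

[17] Gilbarg D and Trudinger N S 2001 *Elliptic Partial Differential Equations of Second Order* (Berlin: Springer)

[18] Struwe M 2008 *Variational Methods* 4th edn (Berlin: Springer)

[19] Dragnev P D and Saff E B 1997 *J. Anal. Math.* **72** 223

[20] Caffarelli L A 1998 *J. Fourier Anal. Appl.* **4** 383

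[21] Kinderlehrer D and Stampacchia G 1980 *An Introduction to Variational Inequalities and Their Applications* (New York: Academic) ch IV
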